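\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\Tr}{\operatorname{t}_\sigma}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ht}{\widetilde H}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{Shell interactions for Dirac operators by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arrizabalaga, Mas and Vega proved that the Dirac operator in $\R^3$ with an electrostatic shell potential of strength $\lambda\neq\pm2$ on a closed $\CC^2$ surface is self-adjoint, and that the strengths which produce a zero mode can accumulate only at $\pm2$. We give an elementary proof. An explicit change of unknown, built from the reflection across the surface, turns the operator into a relatively small perturbation of the free one, so that the Kato--Rellich theorem applies. No integral equation on the surface has to be solved, and the Sobolev regularity of the domain comes with the proof. We also include a short proof of their general extension theorem.
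\end{abstract}
\maketitle

\section{Introduction}

This article is about the self-adjointness in $L^2(\R^3)^4$ of
$$H+\lambda\delta_\Sigma,\qquad H=-i\alpha\cdot\nabla+m\beta\quad(m>0,\ \lambda\in\R),$$
where $\Sigma$ is the boundary of a bounded $\CC^2$ domain with outward unit normal $N$. The potential acts on a spinor through the mean of its two boundary values $\varphi^\pm$, and so it amounts to the transmission condition
\begin{equation}\label{Ieq1}
i(\alpha\cdot N)(\varphi^+-\varphi^-)+\frac\lambda2\,(\varphi^++\varphi^-)=0\quad\text{on }\Sigma.
\end{equation}
Such a potential scales like $H$ itself, and $H$ is not semibounded, so the usual perturbation and form methods do not apply to it directly. We show that it can nevertheless be removed, up to a small error, whenever $\lambda\neq\pm2$.

The sphere was treated by Dittrich, Exner and \v Seba \cite{DES} by separation of variables. For general surfaces the result is due to Arrizabalaga, Mas and Vega \cite[Theorem 3.8]{AMV}. Their proof revolves around the Cauchy operator $C_\sigma$ of $H$ on $\Sigma$. A reproducing formula gives $-4(C_\sigma(\alpha\cdot N))^2=1$, and kernel estimates show that the anticommutator of $C_\sigma$ and $\alpha\cdot N$ is compact. Hence $C_\sigma^2-1/4$ is compact. Fredholm theory and an abstract extension theorem \cite[Theorem 2.11]{AMV} complete the argument.

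Later proofs fall into two groups. Those in the first group rest on the same compactness, or on the stronger fact that $C_\sigma^2-1/4$ is smoothing. They combine it with boundary triples \cite{BEHL18,BH}, with Calder\'on projectors in $H^{-1/2}(\Sigma)$ \cite{OV}, or with a direct construction of the resolvent \cite{BEHL19}; see the survey \cite{OP}. The smoothing property is what shows, in \cite{BH,OV}, that functions in the domain are $W^{1,2}$ on each side of $\Sigma$. The proofs in the second group verify the Shapiro--Lopatinski condition and appeal to the general theory of elliptic boundary problems \cite{GUV,Rab}.

Our proof needs neither ingredient. To explain it, take for $\Sigma$ the plane $\{x_3=0\}$, with $N=(0,0,1)$, and set
$$K\varphi(x)=-i\operatorname{sgn}(x_3)\,\alpha_3\,\varphi(x_1,x_2,-x_3).$$
This is a self-adjoint involution which anticommutes with $H$ away from $\Sigma$. If $\lambda=2\tanh\theta$, then $B=\cosh\theta+(\sinh\theta)K$ maps $W^{1,2}(\R^3)^4$ onto the piecewise $W^{1,2}$ spinors which satisfy \eqref{Ieq1}, and
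$$B\,(H+\lambda\delta_\Sigma)\,B=H.$$
This settles $|\lambda|<2$. Changing the sign of $\varphi$ on one side of $\Sigma$ replaces $\lambda$ by $-4/\lambda$, which settles $|\lambda|>2$. On a curved surface we reflect along the normals and cut $\theta$ off at distance $\delta$ from $\Sigma$. The identity then holds up to an error with relative bound $O(\delta)$.

The outcome is Proposition \ref{p1}, whose proof uses integration by parts, the chain rule and the Kato--Rellich theorem. From it we deduce Theorem \ref{t2}, which contains all of \cite[Theorem 3.8]{AMV}, including the part on zero modes. Singular integrals appear only because the operator of \cite{AMV} is defined in terms of $C_\sigma$, and we use only the classical facts that give a meaning to that definition. The other main result of \cite{AMV}, the extension theorem, is not needed for this. We prove it anyway, as Theorem \ref{t1}, since it takes few lines.

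Several of the ideas have precedents. Reflection across an interface is the basis of the $\mathtt T$-coercivity method for scalar equations with sign-changing coefficients \cite{BCC}, and of the estimates in \cite{Ng}. Arrizabalaga, Le Treust and Raymond \cite{ALR} prove self-adjointness of the MIT bag operator by means of extension operators adapted to $H$, beginning with the half-space. Duran and Pankrashkin \cite{DP} use an algebraic congruence to shift the coupling parameters of shell interactions. The symmetries $\lambda\mapsto-4/\lambda$ and $\lambda\mapsto-\lambda$ are known \cite{AMV15,BEHL19,Mas}. The proof of Theorem \ref{t1} follows a standard pattern of extension theory \cite{Grubb,Pos}. What is new, to our knowledge, is the congruence between $H+\lambda\delta_\Sigma$ and a small perturbation of $H$, and the proof that it yields.

Section \ref{s1} deals with general constant coefficient operators and ends with Theorem \ref{t1}. Section \ref{s2} deals with the Dirac operator. The heart of the article is Subsection \ref{ss21}, which can be read on its own. Subsection \ref{ss22} connects it with the operator of \cite{AMV}, and Subsection \ref{ss23} contains Theorem \ref{t2}.

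\section{Self-adjoint extensions of constant coefficient operators}\label{s1}

\subsection{Setting and notation}
Let $\mu$ be the Lebesgue measure in $\R^n$ and $\DD=\CC_c^\infty(\R^n)^b$. Let $\Sigma\subset\R^n$ be closed, let $0<d<n$, and let $\sigma$ be the $d$-dimensional Hausdorff measure on $\Sigma$. We assume that $\sigma(B(x,r))\leq Cr^d$ for all balls, so in particular $\mu(\Sigma)=0$. The subscripts $\mu$ and $\sigma$ indicate scalar products and norms in $L^2(\mu)^b$ and $L^2(\sigma)^b$.

Let $L$ be a differential operator with constant coefficients, symmetric on $\DD$. We assume that it has a matrix fundamental solution $\phi$, so that $\phi*LF=F$ for $F\in\DD$, and that for some $0<s<n$ the following hold:
\begin{itemize}
\item[$(a)$] $\phi$ is smooth off the origin and $\phi(-x)=\phi(x)^*$;
\item[$(b)$] $\phi(x)=O(|x|^{s-n})$ at the origin, $\phi$ decays exponentially at infinity, and $|\widehat\phi(\xi)|\leq C(1+|\xi|)^{-s}$;
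\item[$(c)$] restriction to $\Sigma$ extends from $\DD$ to a bounded operator $\Tr:W^{s,2}(\mu)^b\to L^2(\sigma)^b$.
\end{itemize}
In \cite{AMV}, $(a)$ and $(b)$ are assumed, and $\Sigma$ is taken from a list of sets for which $(c)$ is a known trace theorem. For $G\in L^2(\mu)^b$ and $g\in L^2(\sigma)^b$ we write
$$\Phi(G)=\phi*G\mu,\qquad\Phi(g)=\phi*g\sigma,\qquad\Phi(G+g)=\Phi(G)+\Phi(g).$$

\subsection{Preliminary results}
By $(a)$, $(b)$ and Plancherel's theorem, $R:G\mapsto\Phi(G)$ is self-adjoint in $L^2(\mu)^b$ and bounded into $W^{s,2}(\mu)^b$. Thus $\Phi_\sigma=\Tr R$ is bounded from $L^2(\mu)^b$ to $L^2(\sigma)^b$.

\begin{lema}\label{l1}
We have $\Phi(g)=\Phi_\sigma^*g$, and $L\Phi(G+g)=G\mu+g\sigma$ as distributions. In particular, $\Phi(G+g)$ determines $G$ and $g$.
\end{lema}

\begin{proof}
For $F\in\DD$, the function $|\phi|*|F|$ is bounded and decays exponentially, so it lies in $L^2(\sigma)$. Hence Fubini's theorem applies, and with $(a)$ it gives $\int\Phi(g)\cdot\overline F\,d\mu=\langle g,\Phi_\sigma F\rangle_\sigma$. This is the first claim. Since $RLF=F$, it follows that
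$$\langle\Phi(G+g),LF\rangle_\mu=\langle G,F\rangle_\mu+\langle g,F\rangle_\sigma,$$
which is the second. The last one holds because $\mu$ and $\sigma$ are mutually singular.
\end{proof}

We may therefore define $V(\Phi(G+g))=-g\sigma$ and $L_V=L+V$, so that $L_V\Phi(G+g)=G$.

\subsection{Main result}
The following is \cite[Theorem 2.11]{AMV}.

\begin{teo}\label{t1}
Let $\Lambda$ be a bounded self-adjoint operator in $L^2(\sigma)^b$.
\begin{itemize}
\item[$(i)$] The restriction $T$ of $L_V$ to $\{\Phi(G+g):\,g=\Lambda\Phi_\sigma G\}$ is self-adjoint.
\item[$(ii)$] If $\ran\Lambda$ is closed, the restriction $T$ of $L_V$ to $\{\Phi(G+g):\,\Phi_\sigma G=\Lambda g\}$ is essentially self-adjoint. With $M=\Phi(\ker\Lambda)$, we have $D(\overline T)=D(T)+\overline M$, and $\overline T$ vanishes on $\overline M$.
\item[$(iii)$] In case $(ii)$, $T$ is self-adjoint if $M$ is closed, for instance if $\Lambda$ is injective.
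\end{itemize}
\end{teo}

\begin{proof}
In both cases $D(T)$ is dense, since it contains $F=\Phi(LF)$ for all $F\in\CC_c^\infty(\R^n\setminus\Sigma)^b$. We claim that in both cases the graph of $T$ is
$$\Gamma(M)=\{(AG+h,G):\,G\in M^\perp,\ h\in M\}$$
with $A$ bounded and self-adjoint. In $(i)$, take $M=\{0\}$ and $A=R+\Phi_\sigma^*\Lambda\Phi_\sigma$. In $(ii)$, let $\Lambda^\dagger$ be the bounded self-adjoint operator which inverts $\Lambda$ on $\ran\Lambda$ and vanishes on $\ker\Lambda$. The equation $\Phi_\sigma G=\Lambda g$ says that $\Phi_\sigma G\perp\ker\Lambda$, that is $G\perp M$, and that $g-\Lambda^\dagger\Phi_\sigma G\in\ker\Lambda$. So we may take $A=R+\Phi_\sigma^*\Lambda^\dagger\Phi_\sigma$.

Now $(\psi,F)$ is in the graph of $T^*$ if and only if
$$\langle G,\psi-AF\rangle_\mu=\langle h,F\rangle_\mu\quad\text{for all }G\in M^\perp,\ h\in M,$$
that is, if and only if $F\in M^\perp$ and $\psi-AF\in\overline M$. The graph of $T^*$ is thus $\Gamma(\overline M)=\Gamma(M)+\overline M\times\{0\}$, which is the closure of $\Gamma(M)$. Hence $T^*=\overline T$, and all the assertions follow.
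\end{proof}

\section{On the Dirac operator with an electrostatic shell potential}\label{s2}

From now on $n=3$, $b=4$ and $L=H=-i\alpha\cdot\nabla+m\beta$, where $m>0$,
$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},$$
and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The four matrices $\alpha_j,\beta$ are hermitian, anticommute, and have square $1$. By the Fourier transform, $H$ is self-adjoint on $W^{1,2}(\mu)^4$ and
\begin{equation}\label{eqH}
\|Hu\|_\mu^2=\|\nabla u\|_\mu^2+m^2\|u\|_\mu^2.
\end{equation}
Let $\Omega_+\subset\R^3$ be a bounded $\CC^2$ domain with boundary $\Sigma$, surface measure $\sigma$ and outward unit normal $N$. We set
$$\Omega_-=\R^3\setminus\overline{\Omega_+},\qquad\omega=\pm1\ \text{ on }\Omega_\pm,\qquad\nu=\alpha\cdot N.$$
Note that $\nu^*=\nu$ and $\nu^2=1$.

\subsection{The transmission problem}\label{ss21}
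Let $\WW=W^{1,2}(\Omega_+)^4\oplus W^{1,2}(\Omega_-)^4$. For $\varphi\in\WW$, the gradient $\nabla\varphi$ is taken in $\Omega_+$ and $\Omega_-$ separately, and we write $\Ht\varphi\in L^2(\mu)^4$ for $H\varphi$ computed in this way. Let $\varphi^\pm$ be the Sobolev traces from $\Omega_\pm$, and put
$$[\varphi]=\varphi^+-\varphi^-,\qquad\{\varphi\}=\tfrac12(\varphi^++\varphi^-).$$
Recall that the traces are compact operators from $\WW$ to $L^2(\sigma)^4$, and that $W^{1,2}(\mu)^4=\{\varphi\in\WW:\,[\varphi]=0\}$; see \cite[Chapter 3]{McL}. The divergence theorem gives, for $\varphi,\psi\in\WW$,
\begin{equation}\label{green}
\langle\Ht\varphi,\psi\rangle_\mu-\langle\varphi,\Ht\psi\rangle_\mu
=\langle\{\varphi\},i\nu[\psi]\rangle_\sigma-\langle i\nu[\varphi],\{\psi\}\rangle_\sigma.
\end{equation}
For $\lambda\in\R$, let $S_\lambda$ be the restriction of $\Ht$ to
$$\WW_\lambda=\{\varphi\in\WW:\ i\nu[\varphi]+\lambda\{\varphi\}=0\}.$$
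By \eqref{green}, $S_\lambda$ is symmetric.

Let $r$ be the signed distance to $\Sigma$, negative in $\Omega_+$. For some $\delta_0>0$, the function $r$ is $\CC^2$ with bounded second derivatives in $U=\{|r|<\delta_0\}$, and $(x,t)\mapsto x+tN(x)$ is a $\CC^1$ diffeomorphism from $\Sigma\times(-\delta_0,\delta_0)$ onto $U$; see \cite[Section 14.6]{GT}. We extend $N$, and hence $\nu$, to $U$ by $N=\nabla r$. The reflection
$$\rho(x)=x-2r(x)N(x)$$
is a $\CC^1$ involution of $U$ which fixes each point of $\Sigma$. It satisfies $r\circ\rho=-r$, $N\circ\rho=N$ and
\begin{equation}\label{drho}
\partial_j\rho_k=\delta_{jk}-2N_jN_k+O(|r|).
\end{equation}
In particular, its Jacobian is $J=|\det D\rho|=1+O(|r|)$. For spinors on $U$ we define
$$K\varphi=i\omega\,\nu\,(\varphi\circ\rho).$$
This operator is bounded on $L^2(U)^4$ and on $W^{1,2}(U\setminus\Sigma)^4$, and it commutes with multiplication by even functions of $r$.

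\begin{lema}\label{l2}
In $L^2(U)^4$ we have $K^2=1$ and $K^*=JK$. For $\varphi\in\WW$,
\begin{itemize}
\item[$(i)$] $(K\varphi)^\pm=\pm i\nu\varphi^\mp$,
\item[$(ii)$] $|\Ht K\varphi+K\Ht\varphi|\leq C\big(|r|\,|\nabla\varphi|+|\varphi|\big)\circ\rho$ almost everywhere in $U$.
\end{itemize}
\end{lema}

\begin{proof}
The first two identities and $(i)$ follow from $\omega\circ\rho=-\omega$ and $\nu\circ\rho=\nu$, with the change of variables $y=\rho(x)$ in the case of $K^*$. For $(ii)$, the relation $\alpha_k\nu+\nu\alpha_k=2N_k$ gives
$$\sum_j(\delta_{jk}-2N_jN_k)\,\alpha_j\nu=\alpha_k\nu-2N_k=-\nu\alpha_k.$$
So, by the chain rule, \eqref{drho} and the boundedness of $\nabla\nu$,
$$\alpha\cdot\nabla\big(\nu\,(\varphi\circ\rho)\big)=-\nu\,(\alpha\cdot\nabla\varphi)\circ\rho+O\big((|r|\,|\nabla\varphi|+|\varphi|)\circ\rho\big)\quad\text{in }U\setminus\Sigma.$$
It remains to note that $\beta\nu=-\nu\beta$ and that $\omega$ is locally constant off $\Sigma$.
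\end{proof}

\begin{propo}\label{p1}
If $\lambda\neq\pm2$, then $S_\lambda$ is self-adjoint. Moreover, for each $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{apriori}
\|\varphi\|_{\WW}\leq C_\epsilon\big(\|\Ht\varphi\|_\mu+\|\varphi\|_\mu\big)\quad\text{whenever }\big||\lambda|-2\big|\geq\epsilon\text{ and }\varphi\in\WW_\lambda.
\end{equation}
\end{propo}

\begin{proof}
Multiplication by $\omega$ is unitary in $L^2(\mu)^4$ and in $\WW$, and it commutes with $\Ht$. Since $[\omega\varphi]=2\{\varphi\}$ and $\{\omega\varphi\}=[\varphi]/2$, it maps $\WW_\lambda$ onto $\WW_{-4/\lambda}$ for $\lambda\neq0$. We may therefore assume that
$$\lambda=2\tanh\theta_0\quad\text{with }|\theta_0|\leq a,$$
where $a$ depends only on $\epsilon$. Below, $C$ depends only on $a$, $m$ and $\Sigma$, while $C_\delta$ may also depend on a parameter $\delta\in(0,\delta_0)$.

Fix an even smooth $\chi:\R\to[0,1]$, supported in $(-1,1)$, with $\chi(0)=1$. Set
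$$\theta=\theta_0\,\chi(r/\delta),\qquad B=\cosh\theta+(\sinh\theta)K,$$
so that $B$ acts as the identity where $|r|\geq\delta$. As $K^2=1$ and $K$ commutes with functions of $\theta$, we have $B^{-1}=\cosh\theta-(\sinh\theta)K$. The norms of $B$ and $B^{-1}$ are at most $C$ in $L^2(\mu)^4$ and at most $C_\delta$ in $\WW$.

We first check that $B$ maps $W^{1,2}(\mu)^4$ onto $\WW_\lambda$. For $u\in\WW$, Lemma \ref{l2}$(i)$ gives
$$[Bu]=\cosh\theta_0\,[u]+2i\sinh\theta_0\,\nu\{u\},\qquad\{Bu\}=\cosh\theta_0\,\{u\}-\tfrac i2\sinh\theta_0\,\nu[u].$$
Hence
$$i\nu[Bu]+\lambda\{Bu\}=\frac{i\nu[u]}{\cosh\theta_0},$$
and so $Bu\in\WW_\lambda$ if and only if $[u]=0$.

Thus $E=B^*S_\lambda B-H$ is a symmetric operator on $W^{1,2}(\mu)^4$. We write it as
$$Eu=B^*\big(\Ht Bu-B^{-1}Hu\big)+(B^*-B)B^{-1}Hu.$$
By the product rule and Lemma \ref{l2},
\begin{align*}
\Ht Bu-B^{-1}Hu&=(\sinh\theta)(\Ht K+K\Ht)u-i(\alpha\cdot\nabla\cosh\theta)u-i(\alpha\cdot\nabla\sinh\theta)Ku,\\
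B^*-B&=(J-1)(\sinh\theta)K.
\end{align*}
Since $|r|<\delta$ on the support of $\theta$, Lemma \ref{l2}$(ii)$ bounds the norm of the first expression by $C\delta\|\nabla u\|_\mu+C_\delta\|u\|_\mu$, and the operator norm of the second is at most $C\delta$. By \eqref{eqH}, we get $\|Eu\|_\mu\leq C\delta\|Hu\|_\mu+C_\delta\|u\|_\mu$. Fixing $\delta$ small enough,
\begin{equation}\label{small}
\|Eu\|_\mu\leq\tfrac12\|Hu\|_\mu+C\|u\|_\mu.
\end{equation}

By the Kato--Rellich theorem \cite[Theorem X.12]{RS}, a symmetric perturbation with relative bound less than $1$ preserves self-adjointness and the domain. So $H+E$ is self-adjoint on $W^{1,2}(\mu)^4$. As $B^{-1}$ is bounded and boundedly invertible, $S_\lambda=(B^{-1})^*(H+E)B^{-1}$ is self-adjoint too. Finally, for $\varphi=Bu\in\WW_\lambda$, \eqref{eqH} and \eqref{small} give
$$\|\varphi\|_\WW\leq C\|Hu\|_\mu\leq C\big(\|(H+E)u\|_\mu+\|u\|_\mu\big)\leq C\big(\|\Ht\varphi\|_\mu+\|\varphi\|_\mu\big).\qedhere$$
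\end{proof}

\subsection{Boundary values of potentials}\label{ss22}
We now recall how the operator is defined in \cite{AMV}. The fundamental solution of $H$ is
$$\phi(x)=H\frac{e^{-m|x|}}{4\pi|x|}=\frac{e^{-m|x|}}{4\pi|x|}\Big(m\beta+(1+m|x|)\,i\alpha\cdot\frac{x}{|x|^2}\Big).$$
The hypotheses of Section \ref{s1} hold with $s=1$ and $d=2$, and $R=H^{-1}$. For $g\in L^2(\sigma)^4$ and $x\in\Sigma$, let $C_\pm g(x)$ be the non-tangential limits of $\Phi(g)$ at $x$ from $\Omega_\pm$, and let
$$C_\sigma g(x)=\lim_{\epsilon\searrow0}\int_{|x-z|>\epsilon}\phi(x-z)g(z)\,d\sigma(z).$$
That these make sense is classical.

\begin{lema}\label{l3}
The three limits exist $\sigma$-almost everywhere, $C_++C_-=2C_\sigma$, and $C_\sigma$ is bounded and symmetric in $L^2(\sigma)^4$.
\end{lema}

\begin{proof}
We use the following facts about the gradient of the harmonic single layer potential, whose kernel is, up to sign, $k(x)=x/(4\pi|x|^3)$; see \cite{FJR,Ver}. For $f\in L^2(\sigma)$, the truncated integrals of $k(x-z)f(z)$ converge almost everywhere and in $L^2(\sigma)$ and define a bounded operator. The non-tangential limits of $k*f\sigma$ from $\Omega_\pm$ exist almost everywhere, and they equal this principal value plus $\mp fN/2$.

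The remainder $\phi(x)-i\alpha\cdot k(x)$ is $O(1/|x|)$, and the kernel $1/|x-z|$ is bounded on $L^2(\sigma)$ by Schur's test. If $y$ approaches $x$ non-tangentially, then $|y-z|\geq c|x-z|$ for all $z\in\Sigma$. So, by dominated convergence, the remainder contributes the same absolutely convergent integral to all three limits. The truncations of $C_\sigma$ are symmetric because $\phi(-x)=\phi(x)^*$, hence so is their strong limit.
\end{proof}

For $\varphi=u+\Phi(g)$ with $u\in W^{1,2}(\mu)^4$ and $g\in L^2(\sigma)^4$, set
$$\varphi_\pm=\Tr u+C_\pm g,\qquad V_\lambda(\varphi)=\frac\lambda2(\varphi_++\varphi_-)\sigma=\lambda(\Tr u+C_\sigma g)\sigma.$$
The operator of \cite{AMV} is $T_\lambda=H+V_\lambda$ on
\begin{equation}\label{dom}
D(T_\lambda)=\big\{u+\Phi(g):\,u\in W^{1,2}(\mu)^4,\ g\in L^2(\sigma)^4,\ \lambda\Tr u=-(1+\lambda C_\sigma)g\big\}.
\end{equation}
The constraint says that $V_\lambda(\varphi)=-g\sigma$. Hence, by Lemma \ref{l1},
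\begin{equation}\label{action}
T_\lambda(u+\Phi(g))=Hu.
\end{equation}

\begin{lema}\label{l4}
For every $\lambda\in\R$, $T_\lambda$ is a symmetric extension of $S_\lambda$. If $\varphi=u+\Phi(g)\in\WW_\lambda$, then $g=i\nu[\varphi]$.
\end{lema}

\begin{proof}
Let $\varphi=u+\Phi(g)$ and $\psi=v+\Phi(f)$ be in $D(T_\lambda)$. Put $p=\Tr u+C_\sigma g$ and $q=\Tr v+C_\sigma f$, so that $g=-\lambda p$ and $f=-\lambda q$. By \eqref{action}, Lemma \ref{l1} and the symmetry of $H$ and $C_\sigma$,
$$\langle T_\lambda\varphi,\psi\rangle_\mu-\langle\varphi,T_\lambda\psi\rangle_\mu=\langle\Tr u,f\rangle_\sigma-\langle g,\Tr v\rangle_\sigma=\langle p,f\rangle_\sigma-\langle g,q\rangle_\sigma=0.$$

Now let $\varphi\in\WW_\lambda$ and $g=i\nu[\varphi]$. Taking $\psi\in\DD$ in \eqref{green} shows that $H\varphi=(\Ht\varphi)\mu+g\sigma$ as distributions. So $u=\varphi-\Phi(g)\in L^2(\mu)^4$ satisfies $Hu=\Ht\varphi\in L^2(\mu)^4$, and $u\in W^{1,2}(\mu)^4$ by the Fourier transform. Therefore $\Phi(g)$ belongs to $\WW$. Being also smooth off $\Sigma$, it converges to its Sobolev traces along almost every normal segment; this is the absolute continuity of Sobolev functions on lines, in the coordinates $x+tN(x)$. These traces are thus $C_\pm g$, and
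$$g=-\lambda\{\varphi\}=-\lambda(\Tr u+C_\sigma g).$$
Hence $\varphi\in D(T_\lambda)$ and $T_\lambda\varphi=Hu=S_\lambda\varphi$. The decomposition of $\varphi$ is unique by Lemma \ref{l1}.
\end{proof}

\subsection{Main result}\label{ss23}

\begin{teo}\label{t2}
Let $\Sigma$ be the boundary of a bounded $\CC^2$ domain, let $\lambda\in\R$, and let $T_\lambda=H+V_\lambda$ on the domain \eqref{dom}. If $\lambda\neq\pm2$, then $T_\lambda$ is self-adjoint and $D(T_\lambda)=\WW_\lambda$.

Furthermore, $\sigma$ and $m$ determine an at most countable set $\{\lambda_j\}\subset(0,\infty)$, with only finitely many elements outside each neighbourhood of $2$, such that for all $\lambda\in\R$:
\begin{itemize}
\item[$(i)$] if $|\lambda|\notin\{\lambda_j\}$, then $T_\lambda$ is injective;
\item[$(ii)$] if $|\lambda|\in\{\lambda_j\}$, there is a non-zero $\varphi=\Phi(g)\in D(T_\lambda)$ with $T_\lambda\varphi=0$.
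\end{itemize}
\end{teo}

\begin{proof}
A self-adjoint operator has no proper symmetric extension. So Proposition \ref{p1} and Lemma \ref{l4} show that $T_\lambda=S_\lambda$ for $\lambda\neq\pm2$, which is the first assertion.

Let $Z=\{\lambda\in\R:\,\ker T_\lambda\neq\{0\}\}$. Since $H$ is injective, \eqref{dom} and \eqref{action} give
$$\ker T_\lambda=\Phi\big(\ker(1+\lambda C_\sigma)\big),$$
and $\Phi$ is injective by Lemma \ref{l1}. In particular $0\notin Z$. The charge conjugation $g\mapsto\beta\alpha_2\overline g$ is an antilinear bijection which anticommutes with $\beta$ and with each $i\alpha_j$. It therefore anticommutes with $\phi(x)$ and with $C_\sigma$, so $Z=-Z$. Thus $(i)$ and $(ii)$ hold with $\{\lambda_j\}=Z\cap(0,\infty)$.

Suppose that, for some $\epsilon>0$, there were infinitely many distinct $\ell_k\in Z$ with $\big||\ell_k|-2\big|\geq\epsilon$. Choose unit vectors $g_k$ with $C_\sigma g_k=-g_k/\ell_k$. They are orthogonal, because $C_\sigma$ is symmetric. The spinors $\varphi_k=\Phi(g_k)$ are bounded in $L^2(\mu)^4$ and lie in $\ker T_{\ell_k}=\ker S_{\ell_k}$, so they are bounded in $\WW$ by \eqref{apriori}. By the compactness of the traces, $g_k=i\nu[\varphi_k]$ has a convergent subsequence in $L^2(\sigma)^4$. This is impossible for an orthonormal sequence.
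\end{proof}

\begin{remark}
In \cite[Theorem 3.8]{AMV}, the conclusion of $(ii)$ is stated for at least one of the strengths $\pm\lambda$, and for $\lambda$ itself when $\sigma$ is invariant under $x\mapsto-x$. Both statements are contained in Theorem \ref{t2}. The identity $D(T_\lambda)=\WW_\lambda$ was obtained in \cite{BH,OV}, and the symmetry between $\lambda$ and $-\lambda$ for general $\Sigma$ can be found in \cite{BEHL19}.
\end{remark}

\begin{remark}
The construction also shows why $\pm2$ are exceptional. On $\Sigma$, the operator $B$ is a multiple of $1+\frac\lambda2K$. Since $K$ is an involution with both eigenvalues $\pm1$, this fails to be invertible exactly when $\lambda=\pm2$. For these values $S_\lambda$ is essentially self-adjoint but not self-adjoint \cite{BH,OV}; we do not reprove this here.
\end{remark}

\end{document}
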